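\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\bw}{\bm{\omega}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Torelli uniqueness for ALG and ALG$^*$ gravitational instantons]
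{A short proof of Torelli uniqueness for ALG and ALG$^*$ gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Viaclovsky and Zhang showed that ALG and ALG$^*$ gravitational instantons
of order $2$ are determined by their periods. We give a short proof, valid for
every order greater than $1$. The instanton is closed up using an explicit
hyperk\"ahler manifold with boundary. The resulting triple is then corrected in
an ordinary Sobolev space, where the uniform linear estimate follows from the
Hodge decomposition. The argument uses no weighted spaces, no classification of
blow-up limits and no Liouville theorems.
\end{abstract}

\maketitle

\section{Introduction}

We first fix our terminology.

\begin{definition}
A \emph{hyperk\"ahler triple} on a connected $4$-manifold is a triple
$\bw=(\omega_1,\omega_2,\omega_3)$ of closed $2$-forms such that
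$\omega_i\wedge\omega_j=2\delta_{ij}\,\mu$ for some volume form $\mu$.
\end{definition}

The $\omega_i$ are then the K\"ahler forms of a unique metric $g$ for complex
structures $I,J,K$ with $IJ=\pm K$. We always take $IJ=K$; this sign is
unaffected by small perturbations. A \emph{gravitational instanton} is a
complete, noncompact, nonflat hyperk\"ahler $4$-manifold with square-integrable
curvature. We consider those asymptotic to one of the ALG or ALG$^*$ model ends
$(M,g^0,\bw^0)$ recalled in Section~\ref{s:models}. Each model has a radial
coordinate $r$, and a function $s\ge r$ which is comparable to the distance.

\begin{definition}
A gravitational instanton $(X,g,\bw)$ is \emph{ALG}, respectively
\emph{ALG$^*$}, \emph{of order $\fn$} if there is a diffeomorphism $\Phi$ from a
model end $M$ of that type onto the complement of a compact subset of $X$ such
that
\begin{equation}\label{e:order}
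|\nabla_{g^0}^k(\Phi^*\bw-\bw^0)|_{g^0}=O(s^{-\fn-k})\qquad\text{for all }k\ge0 .
\end{equation}
We call $\Phi$ a \emph{coordinate system}, and use it to regard $M$ as a subset
of $X$.
\end{definition}

A Torelli uniqueness theorem asserts that the periods $[\bw]$, together with the
model at infinity, determine the hyperk\"ahler structure. Such theorems are due
to Kronheimer \cite{Kro} for ALE spaces, to Minerbe \cite{Min} and Chen--Chen
\cite{CC2} for ALF spaces, to Chen--Chen \cite{CC3} for ALH spaces, and to
Collins--Jacob--Lin \cite{CJL} for ALH$^*$ spaces. The ALG and ALG$^*$ cases were
settled by Chen--Viaclovsky--Zhang \cite{CVZ}, and their result is now used to
identify these spaces with Hitchin moduli spaces \cite{Cao,FMSW}. The purpose of
this paper is to give a simpler proof of it. We treat only uniqueness; for the
image of the period map see \cite{CVZ,LL}.

\subsection{ALG gravitational instantons}
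The ALG model is a flat torus bundle over a cone of angle $2\pi\beta$, whose
fiber has modulus $\tau$ and scale $L$. The following is
\cite[Theorem~1.5]{CVZ} when $\fn=2$.

\begin{theorem}[ALG Torelli uniqueness]\label{t:ALG}
Suppose that $(X,g,\bw)$ and $(X,g',\bw')$ are ALG of order $\fn>1$, with the
same parameters $\beta,\tau,L$ and in the same coordinate system, and that
$[\bw]=[\bw']$ in $H^2_{\mathrm{dR}}(X)\otimes\RR^3$. Then some diffeomorphism
$\Psi$ of $X$ acts trivially on $H^2_{\mathrm{dR}}(X)$ and satisfies
$\Psi^*\bw'=\bw$ and $\Psi^*g'=g$.
\end{theorem}

\begin{remark}
The condition $\fn>1$ ensures that $\bw-\bw^0$ is square-integrable. Some
condition is needed, since for $\beta>1/2$ uniqueness fails in order
$2-1/\beta<1$; see \cite{CC3} and \cite[Theorem~F]{CV}.
\end{remark}

\subsection{ALG$^*$ gravitational instantons}
The ALG$^*$ model is a quotient of a Gibbons--Hawking space with logarithmic
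potential. Its parameters are $\nu\in\ZZ_+$, $\kappa_0\in\RR$ and $L>0$. The
following is \cite[Theorem~1.10]{CVZ} when $\fn=2$.

\begin{theorem}[ALG$^*$ Torelli uniqueness]\label{t:ALGstar}
Suppose that $(X,g,\bw)$ and $(X,g',\bw')$ are ALG$^*$ of order $\fn>1$, with the
same parameters $\nu,\kappa_0,L$ and in the same coordinate system, and that
$[\bw]=[\bw']$ in $H^2_{\mathrm{dR}}(X)\otimes\RR^3$. Then some diffeomorphism
$\Psi$ of $X$ acts trivially on $H^2_{\mathrm{dR}}(X)$ and satisfies
$\Psi^*\bw'=\bw$ and $\Psi^*g'=g$.
\end{theorem}

\subsection{Reduction to the K3 surface}
The overall strategy is that of \cite{CC3} and \cite{CVZ}: glue both structures
into K3 surfaces with equal periods, apply the Torelli theorem there, and take a
limit. The difficulty lies in the gluing. In \cite{CVZ} the instanton is attached
to a collapsing elliptic K3 surface, made of semi-flat and Ooguri--Vafa regions
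and, in the ALG$^*$ case, a further neck. All rescaled limits of this space are
classified in order to define weighted H\"older norms. The linear estimate is
then proved by contradiction, with a Liouville theorem for each limit, following
\cite{CVZ20}. Two observations replace all of this.

First, on every closed oriented Riemannian $4$-manifold, a self-dual form $\xi$
can be made closed by adding an anti-self-dual form $B\xi$, where $B$ has
$L^2$-norm at most $1$ and commutes with the Laplacian. This gives a perturbation
theorem whose constants depend only on the \emph{local} geometry
(Proposition~\ref{p:perturb}). Second, cutting off the instanton at $r=\rho$
creates an error of $L^2$-norm about $\rho^{1-\fn}$. So it suffices to close up
the end in any way for which the local geometry degenerates at most
logarithmically in $\rho$. This can be done explicitly if we allow several
instantons at once. We use a flat torus bundle over a doubled polygon in the ALG
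case, and a Gibbons--Hawking space given by one elliptic function in the ALG$^*$
case.

Several ingredients come from earlier work. The formulation by definite triples
is Donaldson's \cite{Don}, and $B$ is the four-dimensional Beurling transform of
Donaldson--Sullivan \cite{DS}. Joyce \cite[\S11.6]{Joy} combines a global $L^2$
bound with local estimates in a similar spirit for $G_2$-structures. Our flat
bundles are the isotrivial case of the semi-flat spaces in \cite{CVZ20}. Our
Gibbons--Hawking space is a variant of Foscolo's construction over $T^3/\ZZ_2$
\cite{Fos} and of the neck in \cite{CVZ}, and it uses the Ooguri--Vafa potential
\cite{OV,GW}.

No result of \cite{CVZ} or \cite{CVZ20} is used, nor any compactification of $X$.
Besides standard geometry and elliptic theory, we quote the Torelli theorem for K3
surfaces (Theorem~\ref{t:K3}). For $\beta=\frac14$ and $\beta=\frac16$ only, we
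also quote the existence of ALG spaces of Kummer type (Theorem~\ref{t:aux}).

\section{The model hyperk\"ahler structures}\label{s:models}

In this section we recall the models and estimate primitives of decaying
$2$-forms on them. Throughout, $z=x+\sq y=re^{\sq\theta}$ and $S^1=\RR/2\pi\ZZ$.

\subsection{The Gibbons--Hawking ansatz}\label{ss:GH}
Let $V$ be a harmonic function on an open subset of $\CC_z\times S^1_t$, and let
$\Theta$ be a connection form on a principal $S^1$-bundle with $d\Theta=*dV$. The
three forms
\begin{equation}\label{e:GH}
\bw(V,\Theta)=\big(V\,dx\wedge dy+dt\wedge\Theta,\ \ V\,dx\wedge dt-dy\wedge\Theta,\ \
V\,dy\wedge dt+dx\wedge\Theta\big)
\end{equation}
are closed. Where $V>0$ they form a hyperk\"ahler triple, with metric
$V(|dz|^2+dt^2)+V^{-1}\Theta^2$ and volume form
$V\,dx\wedge dy\wedge dt\wedge\Theta$.

Suppose that $V=\frac1{2\fd}+H$ on a punctured ball, where $\fd$ is the distance
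to the center and $H$ is smooth. Choose a $1$-form $b$ on the ball with $db=*dH$.
Since \eqref{e:GH} is linear in $(V,\Theta)$, up to gauge the triple is the
Euclidean triple of $\RR^4$ plus the pullback of $\bw(H,b)$ by the quadratic Hopf
map $\RR^4\to\RR^3$. Hence it extends smoothly over one added point, and it
depends continuously on $(H,b)$ in the $C^\infty$ topology.

\subsection{The ALG$^*$ model}
Put
\[
V^0=\kappa_0+\frac\nu\pi\log r,\qquad \Theta^0=d\psi-\frac\nu\pi\,t\,d\theta
\]
on $\{r>r_0\}\times\RR_t\times S^1_\psi$, where $V^0(r_0)\ge1$. The model $M$ is
the quotient of this space by
\begin{equation}\label{e:deck}
(z,t,\psi)\mapsto(z,t+2\pi,\psi+2\nu\theta),\qquad
\iota(z,t,\psi)=(-z,-t,-\psi),
\end{equation}
with $\bw^0=L^2\bw(V^0,\Theta^0)$ and $s=r(V^0)^{1/2}$. (The coordinates
$(\theta_1,\theta_2,\theta_3)$ of \cite{CVZ} are $(\theta,t,\pi\psi/\nu)$.) By
scaling, we take $L=1$ in this case from now on.

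\subsection{The ALG model}
Here $\beta=\frac12$ and $\Ima\tau>0$; or $\beta\in\{\frac14,\frac34\}$ and
$\tau=\sq$; or $\beta\in\{\frac16,\frac13,\frac23,\frac56\}$ and
$\tau=e^{2\pi\sq/3}$. In each case $e^{2\pi\sq\beta}$ acts on the torus
$\TT=\CC/L(\ZZ+\tau\ZZ)$. The model $M$ is the quotient of
$(r_0,\infty)_r\times\RR_\theta\times\TT_v$ by
$(r,\theta,v)\mapsto(r,\theta+2\pi\beta,e^{-2\pi\sq\beta}v)$, with $s=r$ and
\begin{equation}\label{e:flat}
\omega_1^0=\tfrac{\sq}{2}(dz\wedge d\bar z+dv\wedge d\bar v),\qquad
\omega^0_2+\sq\,\omega^0_3=dz\wedge dv .
\end{equation}

\subsection{Primitives on the end}\label{ss:prim}
In both cases $M=(r_0,\infty)\times N$, where $N$ is a torus bundle over the
$\theta$-circle. Its monodromy has eigenvalues $e^{\pm2\pi\sq\beta}$ or $-1,-1$.
As these differ from $1$, the space $H^1(N;\RR)$ is spanned by $d\theta$, and
dually $H_2(N;\RR)$ is spanned by the fiber $F$. Note that $\int_F\omega_1^0\neq0$.

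We write $T=O^*(r^{-a})$ if, for every $k\ge0$ and all large $r$,
\[
|\nabla^k_{g^0}T|_{g^0}\le C_k\,r^{-a}(\log r)^{C_k}.
\]
For tensors on $\{\rho\le r\le2\rho\}$ we likewise write $O^*(\rho^{-a})$, with
constants independent of $\rho$.

\begin{lemma}\label{l:prim}
Let $1<\fn\le2$, and let $\sigma$ be a closed $2$-form on $M$ with
$|\nabla^k_{g^0}\sigma|_{g^0}=O(r^{-\fn-k})$ for all $k\ge0$. Then $\sigma$ is
exact, and every primitive of $\sigma$ differs by an exact form from one which is
$O^*(r^{1-\fn})$.
\end{lemma}

\begin{proof}
Give $N$ the metric $g_N=d\theta^2+|dv|^2$ or $g_N=d\theta^2+dt^2+(\Theta^0)^2$,
for which $d\theta$ is harmonic, and let $h=dr^2+g_N$. The evident orthonormal
coframe of $h$ becomes one for $g^0$ when $d\theta$ is multiplied by $r$ and, in
the ALG$^*$ case, each element is multiplied by $(V^0)^{\pm1/2}$. The structure
functions of the new coframe depend only on $r$, and their $j$th derivatives are
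$O(r^{-1-j})$. Hence an $O^*$ bound on a differential form with respect to $h$
implies the same bound with respect to $g^0$. In the other direction we lose,
apart from logarithms, at most one factor $r$ for each derivative, and one more
because a form contains $d\theta$ at most once. So $\sigma=O^*(r^{1-\fn})$ with
respect to $h$.

Write $\sigma=dr\wedge a(r)+b(r)$, with $a(r),b(r)$ forms on $N$. The class of
$b(r)$ is independent of $r$, and $b(r)\to0$. Hence $\sigma$ is exact. Let
$f(r)\,dr+\eta(r)$ be any primitive, and let $G$ be the Green operator of $N$.
After subtracting $d(Gd_N^*\eta)$, and then the differential of a function of $r$,
we may assume that $d_N^*\eta=0$ and $\int_Nf=0$ for each $r$. The equations
$d_N\eta=b$ and $\partial_r\eta-d_Nf=a$ now give
\[
f=-Gd_N^*a,\qquad \eta=d_N^*Gb+m(r)\,d\theta,
\]
where $m'(r)\,d\theta$ is the harmonic part of $a(r)$. By elliptic estimates on
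$N$, the forms $f\,dr$ and $d_N^*Gb$ are $O^*(r^{1-\fn})$. Finally,
$m=O^*(r^{2-\fn})$ by integration, and $d\theta=O^*(r^{-1})$.
\end{proof}

\section{Building blocks and approximate triples}\label{s:blocks}

Fix $(X,\bw,\bw')$ as in Theorem~\ref{t:ALG} or Theorem~\ref{t:ALGstar}. We may
assume that $1<\fn\le2$. Let $\rho$ be a large parameter; constants $C$ will not
depend on it.

We shall construct a compact connected hyperk\"ahler manifold with boundary
$(W,\bw^W)$, depending on $\rho$. Its $k$th boundary component will have a collar
identified with the region $\{\rho\le r\le2\rho\}$ of a model end $M_k$, the
boundary being $\{r=\rho\}$. The collars will be disjoint, $M_1$ will be $M$, and
on each collar
\begin{equation}\label{e:collar}
\bw^W=\bw^0+d\bm\zeta_k,\qquad \bm\zeta_k=O^*(\rho^{-1}),\qquad
d\bm\zeta_k=O^*(\rho^{-2}).
\end{equation}

\subsection{The ALG case}
Fix a convex Euclidean polygon with angles $\pi\beta_k$, where $\beta_1=\beta$, as
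follows. For $\beta=\frac13,\frac12,\frac23,\frac34,\frac56$ take a regular
polygon with $3,4,6,8,12$ sides, so that every $\beta_k$ equals $\beta$. For
$\beta=\frac14$ and $\beta=\frac16$ take a triangle with
$(\beta_k)=(\frac14,\frac14,\frac12)$ and $(\frac16,\frac13,\frac12)$,
respectively.

The double of the polygon is a flat sphere with cone angles $2\pi\beta_k$. Choose
its size so that the balls of radius $3$ about the vertices are disjoint cones,
and then dilate it by $\rho$. Away from the vertices it has isometric complex
coordinates with transition maps $z\mapsto cz+c'$, where $c$ lies in the group
generated by the numbers $e^{2\pi\sq\beta_k}$. This group acts on $\TT$. The maps
\[
(z,v)\mapsto(cz+c',\,c^{-1}v)
\]
therefore define a $\TT$-bundle on which \eqref{e:flat} is a global flat
hyperk\"ahler triple. Near the $k$th vertex this is exactly the ALG model $M_k$
with parameters $\beta_k,\tau,L$. Let $W$ be the part of the bundle at distance at
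least $\rho$ from the vertices. Then \eqref{e:collar} holds with $\bm\zeta_k=0$.

At the vertices with $\beta_k\ne\beta$, which occur only for the two special
triangles, we use the following examples.

\begin{theorem}[{\cite[\S2.3]{BM}, \cite{Hein}; for the order see also
\cite[Theorem~A]{CC2}}]\label{t:aux}
For $\beta\in\{\frac12,\frac13\}$ and all admissible $\tau$ and $L$, there is an
ALG gravitational instanton of order $2$ with parameters $\beta,\tau,L$.
\end{theorem}

They live on the minimal resolutions of $(\CC\times\TT)/\ZZ_2$ and
$(\CC\times\TT)/\ZZ_3$.

\subsection{The ALG$^*$ case}
Let $R=\rho^2$ and $\Gamma=R(\ZZ+\sq\,\ZZ)$. Let $\wp$ be the Weierstrass function
of $\ZZ+\sq\,\ZZ$, fix a regular value $c\in\CC$ of $\wp^\nu$, and put
\[
\varphi(z)=\frac{R^{2\nu}}{\wp(z/R)^\nu-c}.
\]
This function is even and $\Gamma$-periodic. It vanishes exactly on $\Gamma$, to
order $2\nu$, and its poles are simple. Let $Z$ be the set of poles. Distinct
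points of $\Gamma\cup Z$ are at least $R/C$ apart.

By Poisson summation, the Green function of $\CC\times S^1$ is
\[
\mathcal G=-\frac1{2\pi}\log|z|+u(z,t),\qquad
u(z,t)=\frac1\pi\sum_{j\ge1}K_0(j|z|)\cos jt,
\]
where $K_0$ is the modified Bessel function; see \cite{OV} or \cite[\S3]{GW}. That
is, $\mathcal G$ is harmonic away from $(0,0)$, and
$\mathcal G-\frac12(|z|^2+t^2)^{-1/2}$ is smooth near that point. The function $u$
is even in $z$ and in $t$, has mean zero in $t$, and decays exponentially with all
derivatives as $|z|\to\infty$. Define
\[
V=\kappa_0+\frac1{2\pi}\log|\varphi|+U,\qquad U=\sum_{q\in Z}u(z-q,\,t-\pi).
\]
Let $\fd$ be the distance to $Z\times\{\pi\}$. Near $\{q\}\times S^1$ the function
$V-\mathcal G(z-q,t-\pi)$ is smooth and harmonic. So $V$ is harmonic on
$(\CC\setminus\Gamma)\times S^1$, except for singularities $\frac1{2\fd}$ at
$Z\times\{\pi\}$. Moreover,
\begin{equation}\label{e:V}
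C^{-1}\log\rho\le V-\frac1{2\fd}\le C\log\rho\qquad
\text{where }\dist(z,\Gamma)\ge\rho/2 .
\end{equation}
Indeed, if also $\dist(z,Z)\ge1$, then
$C^{-1}\rho^{2\nu}\le|\varphi|\le CR^{2\nu+1}$, while $U$ and $1/\fd$ are bounded.
If $|z-q|\le1$ with $q\in Z$, then $|(z-q)\varphi|$ is comparable to $R^{2\nu+1}$,
so $V=\mathcal G(z-q,t-\pi)+\frac{2\nu+1}{2\pi}\log R+O(1)$.

The circle bundle can be written down directly. Let $D$ be the set of
$(z,t)\in(\CC\setminus\Gamma)\times\RR$ such that $|t|<\pi$ if $z\in Z$. Write
$d^cf=f_x\,dy-f_y\,dx$, and on $D\times S^1_\psi$ put
\[
\Theta=d\psi-\int_0^t d^cV(z,t')\,dt'.
\]
Since $V$ is harmonic and $V_t(z,0)=0$, we have $d\Theta=*dV$. For $z\notin Z$, the
integral of $d^cV$ over a period in $t$ is $d^c\log|\varphi|=d\arg\varphi$. So
$\Theta$ is compatible with the identification
\begin{equation}\label{e:ident}
(z,t,\psi)\sim(z,\,t+2\pi,\,\psi+\arg\varphi(z)),\qquad z\notin Z,
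\end{equation}
which produces a circle bundle over the complement of $Z\times\{\pi\}$ in
$(\CC\setminus\Gamma)\times S^1$. Add one point over each point of
$Z\times\{\pi\}$, as in Section~\ref{ss:GH}. The translations of $z$ by $\Gamma$
and the map $\iota(z,t,\psi)=(-z,-t,-\psi)$ respect \eqref{e:ident}. They preserve
$\bw(V,\Theta)$, because $V$ is $\Gamma$-periodic and even in $z$ and in $t$, so
that $\iota^*\Theta=-\Theta$.

Let $W$ be the quotient of the region $\{\dist(z,\Gamma)\ge\rho\}$ by the group
generated by $2\Gamma$ and $\iota$. This group acts freely on
$\CC\setminus\Gamma$, and $V>0$ by \eqref{e:V}. Hence $W$ is a compact manifold
with hyperk\"ahler triple $\bw^W=\bw(V,\Theta)$. It has four boundary components,
indexed by $\Gamma/2\Gamma$.

\begin{lemma}
Each of the four boundary components has a collar satisfying \eqref{e:collar},
with $M_k=M$.
\end{lemma}

\begin{proof}
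By periodicity it suffices to work on $|z|\le2\rho$. There
$\varphi=z^{2\nu}e^{2\pi w}$, where $w$ is a fixed even holomorphic function of
$z/R$ vanishing at $0$. As $R=\rho^2$, both $w$ and $U$ are $O(\rho^{-2})$ with all
derivatives. Take $\psi-t\Ima w$ as the new fiber coordinate. Then \eqref{e:ident}
and $\iota$ become the maps \eqref{e:deck}, and
\[
V-V^0=\Rea w+U,\qquad \Theta-\Theta^0=(\Ima w)\,dt-\int_0^td^cU\,dt'.
\]
Thus $\bw^W-\bw^0=\bw(V-V^0,\Theta-\Theta^0)$ is pulled back from a smooth, closed,
$\iota$-invariant triple on the solid torus $\{|z|\le2\rho\}\times S^1$, which is
$O(\rho^{-2})$ with all derivatives. Radial integration from the circle $z=0$ gives
an $\iota$-invariant primitive which is $O(\rho^{-1})$ with all derivatives. Since
$dx$, $dy$ and $dt$ are $O^*(1)$, this proves \eqref{e:collar}.
\end{proof}

\subsection{The glued triples}
If $M_k=M$, let $(X_k,\bw_k,\bw_k')$ be a copy of $(X,\bw,\bw')$. Otherwise let
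$(X_k,\bw_k)$ be an instanton with model $M_k$ given by Theorem~\ref{t:aux}, and
put $\bw_k'=\bw_k$. By Lemma~\ref{l:prim},
\[
\bw_k=\bw^0+d\bm\eta_k\ \text{ on }M_k,\qquad
\bw_k'=\bw_k+d\bm\alpha_k\ \text{ on }X_k,\qquad
\bm\eta_k,\ \bm\alpha_k=O^*(r^{1-\fn}).
\]
To obtain $\bm\alpha_k$, start from any global primitive, which exists because
$[\bw_k]=[\bw_k']$. The lemma corrects it on the end by differentials of functions,
and we extend these functions to $X_k$ with a cutoff.

Write $X_k(a)$ for the compact set $X_k\setminus\{r>a\}$. Let $Y_\rho$ be the closed
connected manifold obtained from $W$ and the $X_k(2\rho)$ by identifying the regions
$\{\rho\le r\le2\rho\}$, which we call the \emph{necks}. Let $\chi$ be a fixed
cutoff function of $r/\rho$, equal to $1$ near $X_k(\rho)$ and to $0$ near
$\{r\ge2\rho\}$. Define closed triples on $Y_\rho$ by
\[
\bw_\rho=\begin{cases}
\bw_k&\text{on }X_k(\rho),\\
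\bw^0+d\big(\chi\bm\eta_k+(1-\chi)\bm\zeta_k\big)&\text{on the $k$th neck},\\
\bw^W&\text{elsewhere},
\end{cases}
\qquad\quad
\bw_\rho'=\bw_\rho+\sum_kd(\chi\bm\alpha_k).
\]
Then $\bw'_\rho=\bw'_k$ on $X_k(\rho)$, both triples are hyperk\"ahler away from the
necks, and
\begin{equation}\label{e:class}
[\bw_\rho]=[\bw_\rho']\in H^2(Y_\rho;\RR)\otimes\RR^3 .
\end{equation}
On a neck, $d\bm\eta_k$, $d\bm\zeta_k$ and $d\bm\alpha_k$ are $O^*(\rho^{-\fn})$,
the primitives are $O^*(\rho^{1-\fn})$, and $d\chi=O^*(\rho^{-1})$. Therefore
\begin{equation}\label{e:neck}
\bw_\rho-\bw^0=O^*(\rho^{-\fn}),\qquad \bw_\rho'-\bw^0=O^*(\rho^{-\fn})
\qquad\text{on the necks.}
\end{equation}

\section{Metric geometry of the glued manifolds}

A triple $\bw$ of $2$-forms is \emph{definite} if the matrix
$(\omega_i\wedge\omega_j)$ is definite at every point. It then determines an
orientation and a metric, by requiring that the $\omega_i$ span $\Lambda^+$ and that
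$\dvol=\frac16\sum\omega_i^2$. We define its \emph{error} $E$ by
\[
\omega_i\wedge\omega_j=2(\delta_{ij}+E_{ij})\dvol .
\]
The metric and the error are smooth pointwise functions of $\bw$. By \eqref{e:neck},
the triples $\bw_\rho$ and $\bw'_\rho$ are definite for large $\rho$.

\begin{proposition}\label{p:geom}
The following hold for $\bw_\rho$ and its metric $g_\rho$, and likewise for
$\bw'_\rho$ and $g'_\rho$.
\begin{enumerate}
\item In the metric $(\log\rho)g_\rho$, the injectivity radius is bounded below, and
the curvature and the triple $(\log\rho)\bw_\rho$ are bounded with all derivatives,
uniformly for large $\rho$.
\item For each $\delta>0$ there is $r_1$ such that, for all large $\rho$ and all
$y\in Y_\rho\setminus\bigcup_kX_k(r_1)$,
\[
|\Rm_{g_\rho}|(y)\le\delta\ \text{ in the ALG case},\qquad
\Vol_{g_\rho}B_2(y)\le\delta\ \text{ in the ALG$^*$ case}.
\]
\end{enumerate}
\end{proposition}

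\begin{proof}
Given the curvature bound, a lower bound on the injectivity radius is equivalent to
a lower bound on the volumes of unit balls \cite{CGT}. In the ALG case, $W$ and the
models are flat with the fixed fiber $\TT$, so both statements follow from
\eqref{e:order} and \eqref{e:neck}.

Consider the ALG$^*$ case. Statement (1) is clear on fixed compact subsets of the
$X_k$. So by \eqref{e:order} and \eqref{e:neck} it suffices to prove the estimates
for the Gibbons--Hawking structures, near a point $y$ of $W$ or of
$\{r_1\le r\le2\rho\}\subset M$. Put $\ell=\log\rho$ in the first case. In the
second, put $\ell=\log r(y)$ and omit the terms $\frac1{2\fd}$ below. By
\eqref{e:V}, within unit distance of the image of $y$ in the base we have
\[
V=\frac1{2\fd}+\ell H,\qquad C^{-1}\le H\le C .
\]

Now $\ell\,\bw(V,\Theta)$ is the Gibbons--Hawking triple with potential $V/\ell$
over the base dilated by $\ell$, and $\ell\fd$ is the distance to the poles in the
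dilated base. Near the image of $y$, cover that base by balls of radius $4$ centered
at poles and balls of radius $1$ centered at distance at least $3$ from the poles.
On the doubles of these balls, the potential is $\frac1{2\ell\fd}+H_1$ or $H_1$
respectively, where $H_1$ is harmonic and lies between two fixed positive constants.
Such functions form a compact family in $C^\infty_{\mathrm{loc}}$, and so do the
radial primitives $b$ of $*dH_1$. By Section~\ref{ss:GH}, the same is true of the
triples over these balls, up to gauge. This gives the bounds in (1) after scaling by
$\ell$. They persist after scaling by $\log\rho$, since $\ell\le2\log\rho$.

For (2), the ball of radius $4$ about $y$ in the Gibbons--Hawking metric projects
into a flat ball of radius $C\ell^{-1/2}$. Its volume is at most $2\pi$ times the
integral of $V$ over that ball, hence at most
$C\ell^{-1/2}\le C(\log r_1)^{-1/2}$.
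\end{proof}

\section{Perturbation to hyperk\"ahler triples}

In this section $Y$ is any closed connected $4$-manifold, and $\bw$ is a closed
definite triple on $Y$ with metric $g$ and error $E$. All constants are absolute. We
first identify the self-dual harmonic forms.

\begin{lemma}\label{l:harmonic}
If $\sup|E|$ is sufficiently small, then every closed self-dual $2$-form on $Y$ is a
linear combination of $\omega_1,\omega_2,\omega_3$ with constant coefficients.
\end{lemma}

\begin{proof}
At a point of $Y$, consider the quadratic form
\[
q(a_1,a_2,a_3)=*\,(a_1\wedge a_2\wedge\omega_3+a_2\wedge a_3\wedge\omega_1
+a_3\wedge a_1\wedge\omega_2)
\]
on the space of triples of covectors with $\sum a_i\wedge\omega_i=0$. Suppose first
that $E=0$ at this point, and write $\omega_i=g(I_i\cdot,\cdot)$, so that
$I_1I_2=\pm I_3$. The constraint says that $\sum I_ia_i=0$. Also
$*(a_1\wedge a_2\wedge\omega_3)=\langle I_3a_1,a_2\rangle
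=\pm\langle I_1a_1,I_2a_2\rangle$, and cyclically. Expanding $|\sum I_ia_i|^2=0$
gives $q=\mp\frac12\sum|a_i|^2$. By continuity, $q$ is definite whenever $|E|$ is
small, and its sign is the same at all points of the connected manifold $Y$.

If $\sum f_i\omega_i$ is closed, then $a_i=df_i$ satisfies the constraint. The form
$q(df_1,df_2,df_3)\dvol$ is exact, because the $\omega_i$ are closed. Its integral
vanishes, so $df_i=0$.
\end{proof}

Let $\|T\|=\big(\sum_{j=0}^6\|\nabla^jT\|_{L^2}^2\big)^{1/2}$ be the usual norm of
the Sobolev space $L^2_6$.

\begin{proposition}\label{p:perturb}
There are constants $\epsilon_0,C>0$ with the following property. Suppose that
\[
\inj(g)\ge1,\qquad |\nabla^j\Rm|\le1\ \text{ and }\ |\nabla^{j+1}\bw|\le1
\quad(0\le j\le10),\qquad \epsilon:=\|E\|\le\epsilon_0 .
\]
Then there are a hyperk\"ahler triple $\hat\bw$ on $Y$ and a constant $3\times3$
matrix $P$ such that
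\[
[\hat\bw]=P[\bw],\qquad \|\hat\bw-\bw\|_{C^2}+|P-\Id|\le C\epsilon .
\]
\end{proposition}

\begin{proof}
Let $\Delta$ be the Hodge Laplacian. For tensors $T,T'$ and forms $\xi$ we have
\begin{equation}\label{e:sob}
\|T\|_{C^2}\le C\|T\|,\qquad \|T\otimes T'\|\le C\|T\|\,\|T'\|,\qquad
C^{-1}\|\xi\|\le\|(1+\Delta)^3\xi\|_{L^2}\le C\|\xi\| .
\end{equation}
To see this, cover $Y$ by balls of radius $\frac14$ whose doubles have bounded
overlap. Apply the Sobolev embedding, the Sobolev multiplication theorem and the
interior elliptic estimate in normal coordinates on each ball, and for the last two
sum the squares. The lower order term in the elliptic estimate is controlled by
$\|\xi\|_{L^2}\le\|(1+\Delta)^3\xi\|_{L^2}$. The diameter and volume of $Y$ do not
enter.

\smallskip\noindent\emph{The linear estimate.}
The Hodge decomposition of a self-dual form has the shape $\xi=h+da+*da$, with $h$
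harmonic and self-dual. Put $B\xi=da-*da$. Then $B\xi$ is anti-self-dual, and
$\xi+B\xi=h+2\,da$ is closed. The three summands of $\xi$ are orthogonal, so
$\|B\xi\|_{L^2}\le\|\xi\|_{L^2}$. Since $B$ commutes with $\Delta$, \eqref{e:sob}
gives
\begin{equation}\label{e:B}
\|B\xi\|\le C\|\xi\| .
\end{equation}

\smallskip\noindent\emph{The nonlinear equation.}
For a function $A\in L^2_6$ with values in symmetric $3\times3$ matrices, consider
the closed triple
\[
\hat\bw=\bw+A\bw+B(A\bw).
\]
Put $S(A)_{ij}=\frac12\langle B(A\bw)_i,B(A\bw)_j\rangle$. Then
\[
\hat\omega_i\wedge\hat\omega_j=2\big((\Id+A)(\Id+E)(\Id+A)-S(A)\big)_{ij}\dvol ,
\]
and this equals $2\delta_{ij}\dvol$ exactly when
\begin{equation}\label{e:fix}
A=-\tfrac12E-\tfrac12\big(AE+EA+A^2+AEA-S(A)\big).
\end{equation}
At $A=0$ the right side has norm $\epsilon/2$. By \eqref{e:sob} and \eqref{e:B}, its
Lipschitz constant on the ball $\|A\|\le\epsilon$ is at most $C\epsilon$. For small
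$\epsilon_0$ it is therefore a contraction of this ball, and \eqref{e:fix} has a
solution. It satisfies $\|\hat\bw-\bw\|_{C^2}\le C\epsilon$.

\smallskip\noindent\emph{Cohomology and regularity.}
Write $\hat\bw-\bw=\bm h+d\bm a$, where $\bm h$ is the harmonic part of $A\bw$, and
$\bm a\in L^2_7\subset C^4$ is coclosed. By Lemma~\ref{l:harmonic},
$\bm h=(P-\Id)\bw$ for a constant matrix $P$, so $[\hat\bw]=P[\bw]$. Dividing the
inequality $\|\bm h\|_{L^2}\le\|A\bw\|_{L^2}$ by $\Vol(Y)^{1/2}$ gives
$|P-\Id|\le C\sup|A|\le C\epsilon$.

Finally, $B(A\bw)=d^-\bm a$. By the implicit function theorem at each point,
\eqref{e:fix} expresses $A$ as a smooth function $\mathcal F(E,d^-\bm a)$, whose
derivative in the second variable is $O(\epsilon)$. Thus $\bm a$ solves
\[
d^*\bm a=0,\qquad d^+\bm a=\mathcal F(E,d^-\bm a)\,\bw-\bm h .
\]
The linearization of this system is a small perturbation of the elliptic operator
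$d^*\oplus d^+$. Hence $\bm a$ is smooth, and so is $\hat\bw$.
\end{proof}

\section{Proofs of the Torelli uniqueness theorems}

We prove Theorems~\ref{t:ALG} and \ref{t:ALGstar} together, using the compact
Torelli theorem in the following form.

\begin{theorem}[{\cite{BR}, \cite[Chapter~VIII]{BHPV}}]\label{t:K3}
Let $\hat\bw$ and $\hat\bw'$ be nonflat hyperk\"ahler triples on a closed
$4$-manifold $Y$ with $[\hat\bw]=[\hat\bw']$. Then there is a diffeomorphism $f$ of
$Y$ which acts trivially on $H^2(Y;\ZZ)$ and satisfies $f^*\hat\bw'=\hat\bw$.
\end{theorem}

Indeed, both structures make $Y$ a K3 surface. The identity of $H^2(Y;\ZZ)$ is a
Hodge isometry taking a K\"ahler class to a K\"ahler class, so it is induced by a
biholomorphism $f$. The holomorphic $2$-forms correspond under $f$ because their
classes do, and the K\"ahler forms correspond by Calabi's uniqueness theorem.

\subsection{Two K3 structures with equal periods}
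By Proposition~\ref{p:geom}(1), there is a constant $\Lambda$ such that
$(\Lambda\log\rho)\bw_\rho$ and $(\Lambda\log\rho)\bw'_\rho$ satisfy the geometric
hypotheses of Proposition~\ref{p:perturb}. Their errors are supported on the necks,
which have volume at most $C\rho^2\log\rho$ before scaling. So \eqref{e:neck} gives
\[
\epsilon\le C\rho^{1-\fn}(\log\rho)^C
\]
for both triples. For large $\rho$ we apply Proposition~\ref{p:perturb} and undo the
scaling, which costs another power of $\log\rho$. Since $\fn>1$, we obtain
hyperk\"ahler triples $\hat\bw_\rho,\hat\bw_\rho'$ on $Y_\rho$, with metrics
$\hat g_\rho,\hat g_\rho'$, such that
\begin{equation}\label{e:close}
\|\hat\bw_\rho-\bw_\rho\|_{C^2(g_\rho)}+\|\hat\bw'_\rho-\bw'_\rho\|_{C^2(g'_\rho)}
\longrightarrow0\qquad\text{as }\rho\to\infty .
\end{equation}

By \eqref{e:class}, $[\hat\bw_\rho]=T[\hat\bw'_\rho]$ for the constant matrix
$T=P(P')^{-1}=\Id+O(\epsilon)$. The Gram matrices of $[\hat\bw_\rho]$ and
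$[\hat\bw'_\rho]$ under the cup product are positive multiples of the identity, so
$T$ is a positive multiple of a rotation. Hence $T\hat\bw'_\rho$ is again
hyperk\"ahler, and it still satisfies \eqref{e:close}. Replacing $\hat\bw'_\rho$ by
it, we have $[\hat\bw_\rho]=[\hat\bw'_\rho]$. Neither metric is flat, by
\eqref{e:close}. Theorem~\ref{t:K3} gives diffeomorphisms $f_\rho$ of $Y_\rho$,
acting trivially on $H_2(Y_\rho;\RR)$, with $f_\rho^*\hat\bw'_\rho=\hat\bw_\rho$.

\subsection{Passing to the limit}
Let $j_k\colon X_k(\rho)\to Y_\rho$ be the inclusions, and recall that $X_1=X$. Fix
$p\in X$ with $\Rm_g(p)\ne0$. Apply Proposition~\ref{p:geom}(2) to $g'_\rho$ with
\[
\delta=\tfrac12\min\{|\Rm_g|(p),\ \Vol_gB_1(p)\}.
\]
The isometry $f_\rho$ preserves curvature and the volumes of unit balls. By
\eqref{e:close}, the point $f_\rho(j_1(p))$ must therefore lie in
$\bigcup_kX_k(r_1)$ for large $\rho$. Choose a sequence $\rho\to\infty$ along which
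it lies in $X_k(r_1)$ for one fixed $k$.

By completeness and \eqref{e:close}, the maps $\Psi_\rho=j_k^{-1}f_\rho\,j_1$ are
eventually defined on any given compact subset of $X$, and their inverses on any
given compact subset of $X_k$. They are isometries between metrics which converge in
$C^2_{\mathrm{loc}}$. The transformation law of the Christoffel symbols therefore
bounds them, and their inverses, in $C^2_{\mathrm{loc}}$. By the Arzel\`a--Ascoli
theorem, a subsequence converges in $C^1_{\mathrm{loc}}$ to a bijective isometry
\[
\Psi\colon(X,g)\to(X_k,g_k'),\qquad \Psi^*\bw_k'=\bw .
\]
Being an isometry, $\Psi$ is smooth. In the ALG case, the ball of radius $a$ about a
fixed point of $X_k$ has volume asymptotic to $\pi\beta_ka^2L^2\Ima\tau$, so
$\beta_k=\beta$. Thus in every case $(X_k,\bw'_k)$ is a copy of $(X,\bw')$, and
$\Psi$ is a diffeomorphism of $X$ with $\Psi^*\bw'=\bw$ and $\Psi^*g'=g$.

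\subsection{The action on cohomology}
Let $\gamma\in H_2(X;\RR)$. On a compact set carrying $\gamma$, the map $\Psi_\rho$
is eventually homotopic to $\Psi$. Hence
\[
(j_k)_*\Psi_*\gamma=(f_\rho)_*(j_1)_*\gamma=(j_1)_*\gamma .
\]
Intersect this identity with $(j_1)_*\gamma'$, where $\gamma'\in H_2(X;\RR)$ is
arbitrary. If $k=1$, we get $(\Psi_*\gamma-\gamma)\cdot\gamma'=0$. If $k\ne1$, the
images of $j_1$ and $j_k$ are disjoint, and we get $\gamma\cdot\gamma'=0$ for all
$\gamma$ and $\gamma'$. In either case $\Psi_*\gamma-\gamma$ lies in the radical of
the intersection form of $X$. By Poincar\'e--Lefschetz duality this radical is the
image of $H_2(N;\RR)$. So $\Psi_*\gamma-\gamma=c\,[F]$ for some $c\in\RR$, by
Section~\ref{ss:prim}.

The form $\omega_1-\omega_1^0$ is exact on the end, and $[\omega_1]=[\omega_1']$.
Therefore
\[
c\int_F\omega_1^0=\int_{\Psi_*\gamma}\omega_1'-\int_\gamma\omega_1
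=\int_\gamma(\Psi^*\omega_1'-\omega_1)=0 .
\]
Since $\int_F\omega_1^0\ne0$, we have $c=0$. So $\Psi$ acts trivially on
$H_2(X;\RR)$, and by duality on $H^2_{\mathrm{dR}}(X)$. This proves
Theorems~\ref{t:ALG} and \ref{t:ALGstar}. \qed

\end{document}
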